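\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\bar{\mathbb{E}}}
\newcommand{\hE}{\hat{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\LG}{\mathcal{L}^1_G}
\newcommand{\Lip}{\mathit{Lip}}
\newcommand{\bLip}{C_{b,Lip}}
\newcommand{\qv}[1]{\langle #1\rangle}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\hB}{\hat B}

\title{Girsanov's formula for $G$-Brownian motion\\ under arbitrary weights}
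\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Girsanov's formula for multidimensional $G$-Brownian motion under a condition that is necessary as well as sufficient. No nondegeneracy is assumed, and the drift need not be quasi-continuous or have any moments. This extends the theorems of Osuka (2013) and Liu (2021). Conversely, every weight that turns $G$-expectation into another sublinear expectation determines a unique drift whose removal yields a $G$-Brownian motion. For weights in $\LG$, the formula holds for all bounded Borel functionals of the path. For Borel weights, this last statement fails whenever $G$ is nonlinear. We also obtain Novikov's condition with the optimal constant $1/2$.
\end{abstract}

\section{Introduction}

Peng's $G$-Brownian motion \cite{Peng08,Peng19} models a martingale whose instantaneous covariance is only known to lie in a given set. It is the canonical process $B$ under a sublinear expectation $\E$, called $G$-expectation. By Denis-Hu-Peng \cite{DHP}, $\E$ is a supremum of linear expectations, over a family of measures that is in general not dominated. Given a process $h$, put
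\begin{equation}\label{intro}
\begin{gathered}
V_t=\int_0^t h_s\cdot(d\qv{B}_s\,h_s),\qquad
D_t=\exp\Big(\int_0^t h_s\cdot dB_s-\frac12V_t\Big),\\
\hB_t=B_t-\int_0^t(d\qv{B}_s\,h_s).
\end{gathered}
\end{equation}
Girsanov's formula is the assertion that $\hB$ is a $G$-Brownian motion under the weighted expectation $X\mapsto\E[XD_T]$.

Xu-Shang-Zhang \cite{XSZ} proved the formula in dimension one. Osuka \cite[Theorem 5.3]{Osuka} proved it in every dimension under three assumptions: the covariances are uniformly nondegenerate, $h$ belongs to Peng's space $(M^2_G)^d$, and $D$ is a symmetric $G$-martingale. Both papers show that the third assumption follows from
\begin{equation}\label{nov}
\E\big[\exp\big(\tfrac12(1+\ve)V_T\big)\big]<\infty\quad\text{for some }\ve>0 .
\end{equation}
Liu \cite{Liu} allowed degenerate covariances, for $h\in(M^2_G)^d$ satisfying both \eqref{nov} and
\begin{equation}\label{liu}
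\E\Big[\exp\Big(\delta\int_0^T|h_t|^2dt\Big)\Big]<\infty\quad\text{for some }\delta>0 .
\end{equation}
In the nondegenerate case, Hu-Ji-Peng-Song \cite{HJPS} also treated bounded drifts integrated against $dt$, using backward equations and an enlarged space.

In this paper we determine the exact range of the formula, for every $G$. For an arbitrary predictable $h$ with $V_T<\infty$, it holds if and only if $D_T$ has mean one under each of the underlying measures (Theorem \ref{drift}). For $h\in(M^2_G)^d$, this condition is equivalent to $D$ being a $G$-martingale, and symmetry is then automatic. Thus nondegeneracy can be deleted from Osuka's theorem with nothing put in its place. In Liu's theorem, \eqref{liu} can be deleted and \eqref{nov} can be taken with $\ve=0$.

We also start from the weight instead of the drift (Theorem \ref{weight}). Let $\xi$ be any Borel function, possibly with zeros, for which weighting by $\xi$ gives a sublinear expectation. We show that there is exactly one way to subtract a process of finite variation from $B$ and obtain a $G$-Brownian motion relative to the filtration of $B$. The works above identify the distribution of $\hB$ on Lipschitz cylinder functionals. Under a sublinear expectation, this does not determine it on Borel sets. We prove that the formula does extend to all bounded Borel functionals when $\xi\in\LG$. For every nonlinear $G$, we give a Borel weight with bounded $h$ for which it does not.

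The proofs rest on two arguments. First, we freeze the volatility over a short interval, which makes the increment of $\hB$ conditionally Gaussian, and iterate as in Nisio's construction of nonlinear semigroups \cite{Nisio}. This uses no regularity of $h$ or of the $G$-heat equation. Second, we apply a minimax theorem on the compact set of martingale laws to approximate a weight in $\LG$ by elementary stochastic integrals. This makes Girsanov's transformation a continuous map of that set, and its surjectivity follows.

Sections \ref{sec:G} and \ref{sec:upper} collect preliminaries on $G$-Brownian motion and on the upper expectation. The results are stated and proved in Section \ref{sec:main}.

\subsection{Notation}
\begin{itemize}
\item $\bLip(\R^n)$: the bounded Lipschitz functions on $\R^n$.
\item $A^*$, $A^{\dagger}$: the transpose and the Moore-Penrose inverse of a matrix $A$.
\item $\xi P$: the measure with density $\xi$ with respect to $P$.
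\item $W$: a standard $d$-dimensional Brownian motion on an auxiliary space, with expectation $E$.
\item Dyadic times are the points $t^n_k=kT2^{-n}$. For $s>0$, $[s]_n$ is the largest $t^n_k<s$.
\end{itemize}

\section{$G$-Brownian motion and $G$-expectation}\label{sec:G}

We recall the constructions of \cite{Peng08,Peng19}. Fix $T>0$ and a nonempty compact set $\Theta\subset\R^{d\times d}$. Let $\Sigma$ be the convex hull of $\{\gamma\gamma^*:\gamma\in\Theta\}$, and put
\[
G(A)=\frac12\max_{a\in\Sigma}\tr[aA],\qquad \kappa=\max_{a\in\Sigma}\tr[a].
\]
The function $G$, defined on symmetric matrices, is linear exactly when $\Sigma$ is a single point. Let $B$ be the canonical process of $\Omega=C_0([0,T];\R^d)$, and let $\F=(\cF_t)$ be its uncompleted natural filtration. The words adapted and predictable refer to $\F$. Under a given measure, stochastic calculus is carried out in the usual augmentation.

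\subsection{$G$-expectation and $G$-martingales}

Let $\Lip(\Omega_t)$ consist of the functionals $\vp(B_{t_1},\dots,B_{t_n})$ with $t_i\le t$ and $\vp$ bounded and Lipschitz. We omit the index when $t=T$. For $\vp\in\bLip(\R^d)$, let $u_\vp$ be the bounded viscosity solution of $\partial_tu=G(D^2u)$ on $(0,\infty)\times\R^d$ with initial value $\vp$. It is continuous, it is Lipschitz in space, and $\vp\mapsto u_\vp(t,\cdot)$ is a semigroup. For $\vp\in\bLip(\R^{m+d})$ write
\[
\vp_r(x)=u_{\vp(x,\cdot)}(r,0),\qquad x\in\R^m .
\]
The conditional $G$-expectations $\E_s$, and $\E=\E_0$, are defined on $\Lip(\Omega)$ by iterating the rule
\begin{equation}\label{rule}
\E_s[\vp(\eta,B_t-B_s)]=\vp_{t-s}(\eta),\qquad \eta=(B_{t_1},\dots,B_{t_n}),\quad t_i\le s\le t .
\end{equation}
In particular $\vp_r(x)=\E[\vp(x,B_r)]$. The completion of $\Lip(\Omega_t)$ under $\E[|\cdot|]$ is $\LG(\Omega_t)$, and $\LG=\LG(\Omega_T)$. Each $\E_s$ extends to a monotone contraction of $\LG$, and the tower property holds.

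The space $M^p_G$ is the completion, under $(\int_0^T\E[|\cdot|^p]dt)^{1/p}$, of the step processes whose value on $(t_k,t_{k+1}]$ lies in $\Lip(\Omega_{t_k})$. The integrals $\int_0^t\eta\,dB^i$ for $\eta\in M^2_G$, and $\int_0^t\eta\,d\qv{B^i,B^j}$ for $\eta\in M^1_G$, belong to $\LG(\Omega_t)$. A process $M$ with $M_t\in\LG(\Omega_t)$ is a \textbf{$G$-martingale} if $\E_s[M_t]=M_s$ for $s\le t$. It is \textbf{symmetric} if $-M$ is also a $G$-martingale. It\^o integrals of elements of $M^2_G$ are symmetric $G$-martingales.

We shall use the following representation.

\begin{thm}[\cite{DHP}]\label{dhp}
For a $\Theta$-valued process $\theta$, progressively measurable in the filtration of $W$, let $P_\theta$ be the law of $\int_0^\cdot\theta_s\,dW_s$. Then $\E[F]=\sup_\theta E_{P_\theta}[F]$ for all $F\in\Lip(\Omega)$.
\end{thm}

\subsection{$G$-Brownian motion relative to the filtration}

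A process $X$ with $X_0=0$ is a \textbf{$G$-Brownian motion} under a sublinear expectation $\hE$ if
\begin{equation}\label{fdd}
\hE[F(X)]=\E[F]\qquad\text{for all }F\in\Lip(\Omega).
\end{equation}
We work with a stronger notion, in which the increments are independent from the whole past of $B$.

\begin{defi}\label{FG}
Let $\mathscr Q$ be a family of probability measures on $\Omega$, and let $\hE=\sup_{Q\in\mathscr Q}E_Q$ on bounded Borel functions. Let $X$ be an adapted process with $X_0=0$ that is a.s.\ continuous under each $Q\in\mathscr Q$. We call $X$ an \textbf{$(\F,G)$-Brownian motion} under $\hE$ if
\begin{equation}\label{indep}
\hE[\vp(\eta,X_t-X_s)]=\hE[\vp_{t-s}(\eta)]
\end{equation}
for all $s\le t$, all $m$, all $\cF_s$-measurable $\eta:\Omega\to\R^m$ and all $\vp\in\bLip(\R^{m+d})$.
\end{defi}

Taking $\eta=(X_{t_1},\dots,X_{t_n})$ and comparing with \eqref{rule}, we get \eqref{fdd} by induction.

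\begin{lem}\label{ismart}
An $(\F,G)$-Brownian motion is an $\F$-martingale under each $Q\in\mathscr Q$.
\end{lem}

\begin{proof}
By \eqref{fdd} and monotone convergence, $X_t$ is $Q$-integrable. Let $\phi_n$ be truncation at $\pm n$ and let $U\in\cF_s$. Applying \eqref{indep} with $\eta=\pm\one_U$ gives
\[
E_Q[\pm\one_U\phi_n(X^i_t-X^i_s)]\le\big|\E[\pm\phi_n(B^i_{t-s})]\big| .
\]
The right-hand side tends to $|\E[\pm B^i_{t-s}]|=0$.
\end{proof}

\section{An upper expectation for $G$-expectation}\label{sec:upper}

\subsection{The family of martingale laws}

A continuous martingale $M$ with $M_0=0$, on any filtered probability space, will be called a \textbf{$\Sigma$-martingale} if $\qv M_t-\qv M_s\in(t-s)\Sigma$ for all $s\le t$. Let $\sP$ be the set of laws of $\Sigma$-martingales. It contains every $P_\theta$. For Borel $X$ and $U$ we put
\[
\bE[X]=\sup_{P\in\sP}E_P[X],\qquad c(U)=\sup_{P\in\sP}P(U).
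\]
Quasi-surely (q.s.) means outside a set of capacity $c$ zero.

The set $\sP$ is convex and weakly compact. Indeed, it is tight because $\bE[|B_t-B_s|^4]\le C|t-s|^2$. Moreover, a law $P$ with finite second moments lies in $\sP$ if and only if, with $\Delta=B_t-B_s$,
\[
E_P[Y\Delta]=0,\qquad E_P\big[Y\big(\Delta\cdot A\Delta-2G(A)(t-s)\big)\big]\le0
\]
for all $s\le t$, all symmetric $A$ and all nonnegative $Y\in\Lip(\Omega_s)$. (The inequality says that the continuous finite variation process $\tr[A\qv B_t]-2G(A)t$ is a supermartingale, that is, nonincreasing.) These conditions are preserved by mixtures and, thanks to the moment bound, by weak limits.

For $P\in\sP$, $r\in[0,T]$ and an $\cF_r$-measurable map $\gamma:\Omega\to\Theta$, let $P\otimes_r\gamma$ be the law of
\[
B_{\cdot\wedge r}+\gamma\,(W_{\cdot\vee r}-W_r),
\]
where $B$ has law $P$ and $W$ is independent of $B$. This measure belongs to $\sP$ and agrees with $P$ on $\cF_r$.

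It is known that $\bE=\E$ on $\Lip(\Omega)$ even for degenerate $G$; see Dolinsky-Nutz-Soner \cite[Remark 3.6]{DNS}. We need a conditional form, which we prove by the usual mollification of supersolutions.

\begin{lem}\label{upper}
Let $M$ be a $\Sigma$-martingale for a filtration $(\mathcal G_t)$ under a measure $R$. If $s\le t$, $\eta$ is $\mathcal G_s$-measurable and $\vp\in\bLip(\R^{m+d})$, then
\[
E_R[\vp(\eta,M_t-M_s)\mid\mathcal G_s]\le\vp_{t-s}(\eta).
\]
\end{lem}

\begin{proof}
Approximating $\eta$ uniformly by countably valued variables, we may assume that $\vp$ depends only on its second argument. Let $u=u_\vp$. The semigroup property and Theorem \ref{dhp} give
\[
u(r+\delta,y)\ge E[u(r,y+\gamma W_\delta)]\qquad(\gamma\in\Theta,\ 0<\delta\le T).
\]
Let $u^\ve(r,y)$ be the average of $u(r+r',y+y')$ against a smooth probability density compactly supported in $\{0<r'<\ve,\ |y'|<\ve\}$. It is smooth, has bounded derivatives, and satisfies the same inequality. Letting $\delta\downarrow0$, we get $\partial_ru^\ve\ge\frac12\tr[aD^2u^\ve]$ for $a=\gamma\gamma^*$, and hence for all $a\in\Sigma$. By It\^o's formula, $u^\ve(t-r,M_r-M_s)$ is a supermartingale in $r\in[s,t]$. Now let $\ve\downarrow0$.
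\end{proof}

Iterating the lemma and using \eqref{rule}, we obtain, for $X\in\Lip(\Omega)$ and $P\in\sP$,
\begin{equation}\label{cond}
E_P[X\mid\cF_t]\le\E_t[X]\qquad P\text{-a.s.}
\end{equation}
With Theorem \ref{dhp}, this gives $\E=\bE$ on $\Lip(\Omega)$. We therefore identify $\LG$ with the closure of $\Lip(\Omega)$ under $\bE[|\cdot|]$ among Borel functions modulo q.s.\ equality. Then \eqref{cond} extends to $\LG$. Elements of $M^p_G$ have predictable versions, and their integrals agree with the classical ones under each $P\in\sP$. The following facts are immediate by approximation.
\begin{enumerate}[(L1)]
\item If $X\in\LG$, then $P\mapsto E_P[X]$ is continuous on $\sP$, and $\bE[(|X|-n)^+]\to0$.
\item $\LG$ is stable under Lipschitz functions of finitely many elements, and under multiplication by its bounded elements.
\item If uniformly bounded elements of $\LG$ converge in capacity to $X$, then $X\in\LG$.
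\end{enumerate}

\subsection{Covariation with the canonical process}

The next lemma is a simple case of pathwise stochastic integration; compare \cite{Kar}.

\begin{lem}\label{cov}
For each dyadic time $q$, let $y_q$ be an $\cF_q$-measurable real function. Suppose that under each $P\in\sP$ there is a continuous local martingale $Y^P$ with $Y^P_q=y_q$ a.s.\ for all $q$. Then, for dyadic $t$ and each $P\in\sP$,
\begin{equation}\label{sums}
\sum_{t^n_k<t}(y_{t^n_{k+1}}-y_{t^n_k})(B_{t^n_{k+1}}-B_{t^n_k})\longrightarrow\qv{Y^P,B}_t\qquad P\text{-a.s.}
\end{equation}
Moreover, there is one predictable process $b$ such that $\qv{Y^P,B}=\int_0^\cdot b_s\,ds$ under every $P\in\sP$.
\end{lem}

\begin{proof}
Write $Y=Y^P$. For large $n$, the difference of the two sides of \eqref{sums} is
\[
\int_0^t(B_s-B_{[s]_n})\,dY_s+\int_0^t(Y_s-Y_{[s]_n})\,dB_s .
\]
By stopping $Y$ we may assume $\qv Y_T\le K$. The first term has second moment at most $K\,E_P[\sup_s|B_s-B_{[s]_n}|^2]\le CK2^{-n/2}$, by the fourth moment bound and Doob's inequality. The second has second moment at most $\kappa KT2^{-n}$. The Borel-Cantelli lemma gives \eqref{sums}.

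Let $C_t$ be the limit of the sums in \eqref{sums}, and put
\[
b_s=\lim_{n\to\infty}2^nT^{-1}\big(C_{[s]_n}-C_{[s]_n-T2^{-n}}\big),
\]
where limits that do not exist are set to zero. This process is predictable. By the Kunita-Watanabe inequality, $\qv{Y,B}$ is absolutely continuous, and by Lebesgue's differentiation theorem $b$ is its density.
\end{proof}

Taking $Y^P=B^i$, we fix a predictable process $a$ with $\qv B=\int_0^\cdot a_s\,ds$ under every $P\in\sP$. We modify it so that it takes values in $\Sigma$ everywhere. Integrals $\int Z\cdot dB$ are vector integrals, defined when $\int_0^TZ_s\cdot a_sZ_s\,ds<\infty$ a.s. For any $Z$,
\begin{equation}\label{cs}
\int_0^T|a_sZ_s|\,ds\le\sqrt{\kappa T}\Big(\int_0^TZ_s\cdot a_sZ_s\,ds\Big)^{1/2}.
\end{equation}

\section{Main results}\label{sec:main}

We first describe the weights, then state and prove Girsanov's formula. The last subsection concerns Novikov's condition.

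\subsection{A characterization of weights}

A \textbf{weight} is a Borel function $\xi:\Omega\to[0,\infty)$ such that $E_P[\xi]=1$ for all $P\in\sP$. Up to q.s.\ equality, these are exactly the functions for which $X\mapsto\bE[\xi X]$ is a sublinear expectation on bounded Borel functions. Indeed, monotonicity forces $\xi\ge0$ q.s., and preservation of constants forces $\bE[\xi]=-\bE[-\xi]=1$.

Let $\cS$ be the linear space of $\R^d$-valued step processes whose value on $(t_k,t_{k+1}]$ lies in $\Lip(\Omega_{t_k})^d$. For $H\in\cS$, put $M^H=1+\int_0^\cdot H_s\cdot dB_s$. We shall use that a continuous martingale $N$ with $N_0=0$ satisfies, for $\ve,\lambda>0$,
\begin{equation}\label{doob}
P\big(\sup_t|N_t|\ge\ve\big)\le\frac{E_P[|N_T|]}{\ve},\qquad
P\big(\qv N_T\ge\lambda\big)\le\frac{E_P[|N_T|]}{\ve}+\frac{\ve^2}{\lambda}.
\end{equation}
The first bound is Doob's inequality. The second follows by stopping when $|N|$ reaches $\ve$.

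\begin{prop}\label{rep}
Let $\xi$ be a weight.
\begin{enumerate}[(i)]
\item There are predictable processes $D$ and $h$ such that, under every $P\in\sP$, $D$ is a continuous martingale with $D_T=\xi$ and
\begin{equation}\label{lin}
D_t=1+\int_0^tD_sh_s\cdot dB_s .
\end{equation}
\item If $\xi\in\LG$, there are $H^n\in\cS$ with $\bE[|\xi-M^{H^n}_T|]\to0$, and $D$ is a symmetric $G$-martingale.
\end{enumerate}
\end{prop}

Representations of symmetric martingales were obtained under nondegeneracy assumptions in \cite{STZ,Song,NS}, and (i) is close to the optional decomposition of Nutz \cite{Nutz}. We give a direct proof. Its first step is the classical argument of Jacod-Yor \cite{JY}.

\begin{proof}
\emph{Step 1.} We show that, for each $P\in\sP$,
\begin{equation}\label{dist}
\inf_{H\in\cS}E_P[|\xi-M^H_T|]=0 .
\end{equation}
Let $g\in L^\infty(P)$ satisfy $E_P[g(M^H_T-1)]=0$ for all $H\in\cS$. By the Hahn-Banach theorem, it suffices to prove $E_P[g(\xi-1)]=0$. Subtracting a constant and scaling, we may assume $E_P[g]=0$ and $|g|\le1$. Then $P'=(1+g)P$ is a probability measure under which $B$ is a martingale. Since $P'\ll P$, the quadratic variation is unchanged, so $P'\in\sP$. Hence $E_P[g(\xi-1)]=E_{P'}[\xi]-E_P[\xi]=0$.

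\emph{Step 2.} Fix $P$ and take $H^n$ with $M^{H^n}_T\to\xi$ in $L^1(P)$. By \eqref{doob}, $M^{H^n}$ converges uniformly in probability to a continuous version $D^P$ of $E_P[\xi\mid\cF_t]$, and $\qv{D^P-M^{H^n}}_T\to0$ in probability. Take the orthogonal decomposition $D^P=1+\int Z^P\cdot dB+N$ with $\qv{N,B}=0$ (\cite[Theorem III.4.11]{JS}). Since $\qv N_T\le\qv{D^P-M^{H^n}}_T$ for every $n$, we have $N=0$.

\emph{Step 3.} We remove the dependence on $P$. Fix $\gamma_0\in\Theta$ and define the $\cF_t$-measurable function
\[
\tilde D_t(\omega)=E\big[\xi\big(\omega_{\cdot\wedge t}+\gamma_0(W_{\cdot\vee t}-W_t)\big)\big].
\]
Let $P\in\sP$, $P'=P\otimes_t\gamma_0$ and $U\in\cF_t$. As $P$ and $P'$ agree on $\cF_t$, the measure $\one_{U^c}P+\one_UP'$ belongs to $\sP$. The weight has mean one under it and under $P$, so
\[
E_P[\xi\one_U]=E_{P'}[\xi\one_U]=E_P[\tilde D_t\one_U].
\]
Thus $\tilde D_t=D^P_t$ $P$-a.s. Put $D_0=1$ and $D_t=\liminf_n\tilde D_{[t]_n}$, with infinite values replaced by $0$. Then $D$ is predictable and indistinguishable from $D^P$ under each $P$.

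Lemma \ref{cov} gives a predictable $b$ with $b=aZ^P$ $dt\times P$-a.e.\ for every $P$. Since $a(Z^P-a^\dagger b)=0$, we may replace $Z^P$ by $a^\dagger b$. A nonnegative martingale is absorbed at zero, so \eqref{lin} holds with $h=\one_{\{D>0\}}D^{-1}a^\dagger b$. This proves (i).

\emph{Step 4.} Let $\xi\in\LG$. The function $f(P,H)=E_P[|\xi-M^H_T|]$ is convex in $H$. It is affine in $P$ and, by (L1), continuous on the compact convex set $\sP$. Under these conditions the minimax theorem \cite{Fan} gives $\inf_H\max_Pf=\max_P\inf_Hf$. The right-hand side is zero by \eqref{dist}, which yields the sequence $H^n$. Finally,
\[
\bE[|D_t-M^{H^n}_t|]\le\bE[|\xi-M^{H^n}_T|]\to0 .
\]
Each $M^{H^n}$ is a symmetric $G$-martingale and $\E_s$ is a contraction, so $D$ is one too.
\end{proof}

\subsection{Girsanov's formula for $G$-Brownian motion}

For a predictable process $h$ we set
\begin{equation}\label{hatB}
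\hB_t=B_t-\int_0^ta_sh_s\,ds
\end{equation}
when the integral converges absolutely, and $\hB_t=0$ otherwise. This process is adapted, and it agrees with \eqref{intro} for $h\in(M^2_G)^d$.

Our first theorem starts from a weight.

\begin{thm}\label{weight}
Let $\xi$ be a weight, let $h$ be given by Proposition \ref{rep}, and put $\hE[X]=\bE[\xi X]$.
\begin{enumerate}[(i)]
\item $\hB$ is an $(\F,G)$-Brownian motion under $\hE$. Any $(\F,G)$-Brownian motion under $\hE$ that differs from $B$ by a process of finite variation coincides with $\hB$, $\xi P$-a.s.\ for every $P\in\sP$.
\item If $\xi\in\LG$, then $\xi F(\hB)\in\LG$ for all $F\in\Lip(\Omega)$, and
\[
\Gamma:P\mapsto(\xi P)\circ\hB^{-1}
\]
is a continuous affine map of $\sP$ onto $\sP$. Consequently
\begin{equation}\label{borel}
\bE[\xi F(\hB)]=\bE[F]\qquad\text{for every bounded Borel function }F\text{ on }\Omega .
\end{equation}
\item If $G$ is not linear, \eqref{borel} fails for some weights outside $\LG$. More precisely, there are a strictly positive weight with bounded $h$, and a Borel set $U$, such that $c(U)=1$ and $\hB\notin U$ q.s.
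\end{enumerate}
\end{thm}

If $G$ is linear, $\sP$ is a single point and \eqref{borel} holds for every weight.

The second theorem starts from a drift. Let $h$ be predictable with $V_T=\int_0^Th_s\cdot a_sh_s\,ds<\infty$ q.s. Under each $P\in\sP$, define $D$ by \eqref{intro}, using the stochastic integral under $P$. Consider the condition
\begin{equation}\tag{M}\label{M}
E_P[D_T]=1\qquad\text{for all }P\in\sP .
\end{equation}

\begin{thm}\label{drift}
Let $h$ be predictable with $V_T<\infty$ q.s.
\begin{enumerate}[(i)]
\item The functional $\hE[X]=\sup_{P\in\sP}E_P[D_TX]$ is a sublinear expectation if and only if \eqref{M} holds. In that case $\hB$ is an $(\F,G)$-Brownian motion under $\hE$.
\item If $\hB$ is an $(\F,G)$-Brownian motion under $\bE[\xi\,\cdot\,]$ for some weight $\xi$, then \eqref{M} holds and $\xi=D_T$ a.s.\ under each $P\in\sP$.
\item If $h\in(M^2_G)^d$, the following are equivalent: condition \eqref{M}; $D$ is a $G$-martingale; $D$ is a symmetric $G$-martingale. When they hold, $D_T$ is a weight in $\LG$ and \eqref{borel} holds with $\xi=D_T$.
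\end{enumerate}
\end{thm}

\begin{rem}
In case (iii), $\hE[F(\hB)]=\E[F(\hB)D_T]$ for $F\in\Lip(\Omega)$. The proof shows that $\hB$ is a $\Sigma$-martingale under each $D_TP$, so $\hE[(|\hB^i_t|-n)^+]\le\kappa T/n$. Hence $\hB^i_t$ lies in the completion of $\{F(\hB):F\in\Lip(\Omega)\}$ under $\hE[|\cdot|]$, which is the domain used in \cite{Osuka}. We thus obtain the conclusion of \cite[Theorem 5.3]{Osuka} for every $\Theta$.
\end{rem}

\subsection{Proof of Theorems \ref{weight}(i) and \ref{drift}(i), (ii)}

Both theorems rely on the following proposition.

\begin{prop}\label{core}
Let $h$ be predictable. Suppose that for each $P\in\sP$ we are given a nonnegative continuous $P$-martingale $D^P$ solving \eqref{lin}, and put $Q_P=D^P_TP$. Suppose also that $Q_P=Q_{P'}$ on $\cF_r$ whenever $P=P'$ on $\cF_r$. Then $\hB$ is a $\Sigma$-martingale under each $Q_P$, and it is an $(\F,G)$-Brownian motion under $\hE=\sup_{P\in\sP}E_{Q_P}$.
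\end{prop}

\begin{proof}
By optional stopping,
\begin{equation}\label{small}
Q_P\big(\inf_tD^P_t<\ve\big)\le\ve\qquad(0<\ve<1).
\end{equation}
So $D^P$ is $Q_P$-a.s.\ bounded away from zero, and $\int_0^T|a_sh_s|ds<\infty$ $Q_P$-a.s.\ by \eqref{cs}. Girsanov's theorem for absolutely continuous measures \cite[Theorem III.3.11]{JS} says that $B-\int(D^P)^{-1}d\qv{D^P,B}$ is a $Q_P$-local martingale with quadratic variation $\qv B$. This process is $\hB$, which is therefore a $\Sigma$-martingale. Lemma \ref{upper} now gives the inequality ``$\le$'' in \eqref{indep}.

For the opposite inequality, define for $\vp\in\bLip(\R^{m+d})$ and $\delta>0$
\[
S_\delta\vp(x,y)=\max_{\gamma\in\Theta}E[\vp(x,y+\gamma W_\delta)].
\]
This function again belongs to $\bLip(\R^{m+d})$.

\emph{Step 1.} We claim that, for $r+\delta\le T$ and $\cF_r$-measurable $(\eta,\zeta)$,
\begin{equation}\label{step}
\hE[\vp(\eta,\zeta+\hB_{r+\delta}-\hB_r)]\ge\hE[S_\delta\vp(\eta,\zeta)].
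\end{equation}
Choose an $\cF_r$-measurable $\gamma$ attaining the maximum in $S_\delta\vp(\eta,\zeta)$. This is possible because $\Theta$ is compact and the function maximized is jointly continuous. Given $P\in\sP$, put $P'=P\otimes_r\gamma$. Under $Q_{P'}$, the martingale $\hB$ satisfies $\qv{\hB}_u-\qv{\hB}_r=(u-r)\gamma\gamma^*$ for $u\ge r$. So, for $\lambda\in\R^d$,
\[
\exp\Big(i\lambda\cdot(\hB_u-\hB_r)+\tfrac12(u-r)|\gamma^*\lambda|^2\Big),\qquad u\ge r,
\]
is a bounded martingale. Hence the conditional law of $\hB_{r+\delta}-\hB_r$ given $\cF_r$ is centered Gaussian with covariance $\delta\gamma\gamma^*$. It follows that
\[
E_{Q_{P'}}[\vp(\eta,\zeta+\hB_{r+\delta}-\hB_r)]
=E_{Q_{P'}}[S_\delta\vp(\eta,\zeta)]
=E_{Q_P}[S_\delta\vp(\eta,\zeta)],
\]
where the last equality holds because $P'=P$ on $\cF_r$. Taking the supremum over $P$ proves \eqref{step}.

\emph{Step 2.} Let $s<t$, let $\eta$ be $\cF_s$-measurable, and put $\delta=(t-s)/n$. Apply \eqref{step} at $r=t-\delta,t-2\delta,\dots,s$ with $\zeta=\hB_r-\hB_s$. We obtain
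\begin{equation}\label{iter}
\hE[\vp(\eta,\hB_t-\hB_s)]\ge\hE[S_\delta^n\vp(\eta,0)].
\end{equation}

\emph{Step 3.} Let $\theta$ be as in Theorem \ref{dhp}. For $1\le k<n$, let the value of $\theta^n$ on $(k\delta,(k+1)\delta]$ be a measurably chosen point of $\Theta$ nearest to the mean of $\theta$ over $((k-1)\delta,k\delta]$. On $[0,\delta]$, let it be a fixed point of $\Theta$. The delayed means converge to $\theta$ in $L^2$ of time and chance, and passing to a nearest point at most doubles the distance to $\theta$. Hence $\int_0^{t-s}\theta^n\,dW\to\int_0^{t-s}\theta\,dW$ in $L^2$. Successive conditioning shows that
\[
E\Big[\vp\Big(x,\int_0^{t-s}\theta^n_u\,dW_u\Big)\Big]\le S^n_\delta\vp(x,0).
\]
By Theorem \ref{dhp}, $\liminf_nS^n_\delta\vp(x,0)\ge\vp_{t-s}(x)$ for every $x$. Fatou's lemma under each $Q_P$, combined with \eqref{iter}, gives ``$\ge$'' in \eqref{indep}.
\end{proof}

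\begin{rem}
The proof uses only that $\sP$ is stable under the operations $P\mapsto P\otimes_r\gamma$. The family $\{P_\theta\}$ also has this property. So Theorem \ref{drift}(i) remains true if $\sP$ is replaced by $\{P_\theta\}$ in both the hypotheses and the conclusion.
\end{rem}

\begin{proof}[Proof of Theorem \ref{weight}(i)]
Apply Proposition \ref{core} with $D^P=D$. Its consistency assumption holds because $Q_P=D_rP$ on $\cF_r$, with $D_r$ independent of $P$. Let $X$ be another process as in the statement. By Lemma \ref{ismart}, $X-\hB$ is a continuous martingale of finite variation under each $\xi P$. It starts from zero, so it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{drift}(i), (ii)]
(i) Condition \eqref{M} says that $\hE[1]=-\hE[-1]=1$, which gives the first assertion. Under \eqref{M}, the positive local martingale $D$ is a martingale under each $P$, and it solves \eqref{lin}. The integral $\int_0^rh\cdot dB$ depends only on the restriction of $P$ to $\cF_r$, and so does $D_r$. Thus Proposition \ref{core} applies.

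(ii) Let $D'$ and $h'$ be associated with $\xi$ by Proposition \ref{rep}. By the uniqueness in Theorem \ref{weight}(i), $ah=ah'$ holds $dt\times\xi P$-a.e. Both processes are adapted and $\xi P=D'_tP$ on $\cF_t$, so $D'a(h-h')=0$ holds $dt\times P$-a.e. Hence $D'$ solves \eqref{lin} with the given $h$. The only solution of that equation is the stochastic exponential $D$. Therefore $D_T=\xi$ $P$-a.s., and \eqref{M} follows.
\end{proof}

\subsection{Borel functionals}

\begin{proof}[Proof of Theorem \ref{weight}(ii)]
Take $H^n$ from Proposition \ref{rep}(ii) and write $M^n=M^{H^n}$. By \eqref{doob}, both $\sup_t|D_t-M^n_t|$ and $\qv{D-M^n}_T$ tend to zero in capacity, and $c(\qv D_T\ge\lambda)\to0$ as $\lambda\to\infty$. For $0<\ve<1$ put
\[
A^\ve_t=\int_0^t\frac{a_sD_sh_s}{D_s\vee\ve}\,ds,\qquad
A^{\ve,n}_t=\int_0^t\frac{a_sH^n_s}{M^n_s\vee\ve}\,ds .
\]
The map $s\mapsto M^n_s\in\LG(\Omega_s)$ is norm continuous, so $H^n/(M^n\vee\ve)\in(M^1_G)^d$. Hence $A^{\ve,n}_t\in(\LG)^d$. By \eqref{cs} and \eqref{lin},
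\[
\sup_t|A^\ve_t-A^{\ve,n}_t|\le\sqrt{\kappa T}\,\Big(\ve^{-1}\qv{D-M^n}_T^{1/2}+\ve^{-2}\qv D_T^{1/2}\sup_t|D_t-M^n_t|\Big),
\]
which tends to zero in capacity.

Let $F\in\Lip(\Omega)$. By (L2) and (L3), $F(B-A^\ve)\in\LG$, and so $\xi F(B-A^\ve)\in\LG$. On $\{\inf_tD_t\ge\ve\}$ we have $B-A^\ve=\hB$. Thus \eqref{small} gives
\[
\bE\big[\xi\,|F(\hB)-F(B-A^\ve)|\big]\le2\ve\sup|F| ,
\]
and we conclude that $\xi F(\hB)\in\LG$.

By Proposition \ref{core}, $\Gamma$ maps $\sP$ into $\sP$. It is affine, since $E_{\Gamma(P)}[F]=E_P[\xi F(\hB)]$. By (L1), this expression is continuous in $P$ for every $F\in\Lip(\Omega)$. These functionals separate measures, so they generate the weak topology on the compact set $\sP$. Hence $\Gamma$ is continuous, and $\Gamma(\sP)$ is compact and convex.

Suppose that some $P_*\in\sP$ is not in $\Gamma(\sP)$. The separation theorem, in the duality between signed measures and $\Lip(\Omega)$, yields $F\in\Lip(\Omega)$ with
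\[
E_{P_*}[F]>\sup_{P\in\sP}E_{\Gamma(P)}[F]=\hE[F(\hB)]=\E[F].
\]
This contradicts $\E=\bE$. Thus $\Gamma(\sP)=\sP$, and \eqref{borel} follows.
\end{proof}

In the counterexample, the quadratic variation records the position of the path. A drift changes the position but not the record.

\begin{proof}[Proof of Theorem \ref{weight}(iii)]
Take distinct $\sigma_0,\sigma_1\in\Sigma$ and $e\in\R^d$ with $e\cdot(\sigma_0+\sigma_1)e>0$. Let $f:\R\to(0,1)$ be continuous and strictly increasing, and put
\[
\alpha(y)=(1-f(y))\sigma_0+f(y)\sigma_1 .
\]
Then $\alpha:\R\to\Sigma$ is continuous and injective, and $e\cdot\alpha(y)e>0$ for all $y$. For dyadic $t$ let
\[
q_t(\omega)=\lim_{n\to\infty}\sum_{t^n_k<t}(\omega_{t^n_{k+1}}-\omega_{t^n_k})(\omega_{t^n_{k+1}}-\omega_{t^n_k})^* .
\]
Adding a Lipschitz path to $\omega$ affects neither the existence nor the value of this limit. By Lemma \ref{cov}, $q_t=\int_0^ta_s\,ds$ q.s. Let $U$ be the set of $\omega$ such that, for all sufficiently small dyadic $t$, the limit $q_t(\omega)$ exists and
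\[
q_t(\omega)=\int_0^t\alpha(e\cdot\omega_s)\,ds .
\]
The equation $dX=\alpha(e\cdot X)^{1/2}dW$, $X_0=0$, has a bounded continuous coefficient and therefore a weak solution. Its law belongs to $\sP$ and gives full mass to $U$. Hence $c(U)=1$.

Since $U\in\cF_t$ for every $t>0$, the bounded process $h_t=\one_U\one_{\{t>0\}}e$ is predictable. Its stochastic exponential has terminal value
\[
\xi=\exp\Big(\one_U\Big(e\cdot B_T-\frac12\int_0^Te\cdot a_se\,ds\Big)\Big)
\]
under every $P\in\sP$. As $V_T$ is bounded, $\xi$ is a strictly positive weight, and $h$ satisfies Proposition \ref{rep}(i) for it.

Outside $U$ we have $\hB=B\notin U$. On $U$, quasi-surely, $a_s=\alpha(e\cdot B_s)$ for almost all small $s$, and therefore $e\cdot\hB_s<e\cdot B_s$ for all small $s>0$. On the other hand $q_t(\hB)=q_t(B)$, because $\hB-B$ is Lipschitz. If $\hB$ also belonged to $U$, we would get $\alpha(e\cdot\hB_s)=\alpha(e\cdot B_s)$ for all small $s$. This contradicts the injectivity of $\alpha$. Hence $\hB\notin U$ q.s.
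\end{proof}

\subsection{$G$-martingales and $G$-Novikov's condition}

\begin{proof}[Proof of Theorem \ref{drift}(iii)]
Assume \eqref{M}. Since $\log D_T\in\LG$ and $x\mapsto e^x\wedge n$ is Lipschitz, $D_T\wedge n\in\LG$. By (L1), the functions $P\mapsto E_P[D_T\wedge n]$ are continuous on the compact set $\sP$. They increase to the constant $1$, so by Dini's theorem they converge uniformly. This means that $\bE[D_T-D_T\wedge n]\to0$. Thus $D_T$ is a weight in $\LG$, and $D$, $h$ satisfy Proposition \ref{rep}(i) for it. By Proposition \ref{rep}(ii), $D$ is a symmetric $G$-martingale, and by Theorem \ref{weight}(ii), \eqref{borel} holds.

It remains to derive \eqref{M} when $D$ is a $G$-martingale. Fix $P\in\sP$. The process $\E_t[(D_T-n)^+]$ dominates $(D_t-n)^+$. By \eqref{cond} and the tower property, it is a $P$-supermartingale. Hence
\[
E_P[(D_\tau-n)^+]\le\E[(D_T-n)^+]
\]
for every $\F$-stopping time $\tau$ with finitely many values. By continuity of $D$ and Fatou's lemma, the bound extends to all stopping times $\tau\le T$ of the augmented filtration. The right-hand side tends to zero by (L1). So the variables $D_\tau$ are uniformly integrable, and the local martingale $D$ is a $P$-martingale.
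\end{proof}

Condition \eqref{M} is checked one measure at a time. Every classical criterion therefore carries over, with no uniformity in $P$.

\begin{prop}
Let $h\in(M^2_G)^d$. Suppose that, for each $P\in\sP$, either $E_P[\exp(\frac12V_T)]<\infty$ or $\exp(\frac12\int_0^\cdot h_s\cdot dB_s)$ is a $P$-submartingale. Then $D$ is a symmetric $G$-martingale, $\hB$ is an $(\F,G)$-Brownian motion under $\bE[D_T\,\cdot\,]$, and \eqref{borel} holds with $\xi=D_T$. In particular, these conclusions hold if
\[
\sup_\theta E_{P_\theta}\big[\exp\big(\tfrac12V_T\big)\big]<\infty .
\]
\end{prop}

\begin{proof}
The criteria of Novikov and Kazamaki \cite[Section VIII.1]{RY} give \eqref{M}, and Theorem \ref{drift} applies. For the last assertion, note that $\exp(\frac12V_T)\wedge n\in\LG$. Its upper expectations over $\{P_\theta\}$ and over $\sP$ therefore coincide, and we let $n\to\infty$.
\end{proof}

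The constant $\frac12$ cannot be lowered even for $d=1$ and $\Theta=\{1\}$, where the last condition is Novikov's classical one. We end with two examples.

\begin{rem}
Let $d=1$, $\Theta=[0,1]$ and $h_t=-B_t^3$. By It\^o's formula,
\[
\log D_t=-\frac14B_t^4+\frac12\int_0^t(3B_s^2-B_s^6)\,d\qv B_s\le T .
\]
So \eqref{M} holds and Theorem \ref{drift}(iii) applies. Here $G$ is degenerate, and both \eqref{nov} and \eqref{liu} fail, because $\int_0^TB_s^6\,ds$ has no exponential moment under Wiener measure.
\end{rem}

\begin{rem}
Suppose that all matrices in $\Sigma$ are invertible, and let $\beta$ be any bounded predictable process. Then $h=a^{-1}\beta$ is bounded and predictable, though in general not in $(M^2_G)^d$. By Theorem \ref{drift}(i), $B-\int_0^\cdot\beta_s\,ds$ is an $(\F,G)$-Brownian motion under $\hE$. Drifts of the type considered in \cite{HJPS} can thus be removed on the original space, even when they are merely measurable.
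\end{rem}

\begin{thebibliography}{99}
\bibitem{DHP} L.~Denis, M.~Hu, S.~Peng, Function spaces and capacity related to a sublinear expectation: application to $G$-Brownian motion paths, Potential Anal.\ 34 (2011), 139--161.
\bibitem{DNS} Y.~Dolinsky, M.~Nutz, H.~M.~Soner, Weak approximation of $G$-expectations, Stochastic Process.\ Appl.\ 122 (2012), 664--675; arXiv:1103.0575.
\bibitem{Fan} K.~Fan, Minimax theorems, Proc.\ Nat.\ Acad.\ Sci.\ U.S.A.\ 39 (1953), 42--47.
\bibitem{HJPS} M.~Hu, S.~Ji, S.~Peng, Y.~Song, Comparison theorem, Feynman-Kac formula and Girsanov transformation for BSDEs driven by $G$-Brownian motion, Stochastic Process.\ Appl.\ 124 (2014), 1170--1195.
\bibitem{JS} J.~Jacod, A.~N.~Shiryaev, Limit Theorems for Stochastic Processes, 2nd ed., Springer, 2003.
\bibitem{JY} J.~Jacod, M.~Yor, \'Etude des solutions extr\'emales et repr\'esentation int\'egrale des solutions pour certains probl\`emes de martingales, Z.\ Wahrsch.\ Verw.\ Gebiete 38 (1977), 83--125.
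\bibitem{Kar} R.~L.~Karandikar, On pathwise stochastic integration, Stochastic Process.\ Appl.\ 57 (1995), 11--18.
\bibitem{Liu} G.~Liu, Girsanov theorem for $G$-Brownian motion: the degenerate case, J.\ Theoret.\ Probab.\ 34 (2021), 125--140; arXiv:1808.01825.
\bibitem{Nisio} M.~Nisio, On a non-linear semi-group attached to stochastic optimal control, Publ.\ Res.\ Inst.\ Math.\ Sci.\ 12 (1976), 513--537.
\bibitem{Nutz} M.~Nutz, Robust superhedging with jumps and diffusion, Stochastic Process.\ Appl.\ 125 (2015), 4543--4555.
\bibitem{NS} M.~Nutz, H.~M.~Soner, Superhedging and dynamic risk measures under volatility uncertainty, SIAM J.\ Control Optim.\ 50 (2012), 2065--2089.
\bibitem{Osuka} E.~Osuka, Girsanov's formula for $G$-Brownian motion, Stochastic Process.\ Appl.\ 123 (2013), 1301--1318; arXiv:1106.2387.
\bibitem{Peng08} S.~Peng, Multi-dimensional $G$-Brownian motion and related stochastic calculus under $G$-expectation, Stochastic Process.\ Appl.\ 118 (2008), 2223--2253.
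\bibitem{Peng19} S.~Peng, Nonlinear Expectations and Stochastic Calculus under Uncertainty, Springer, 2019.
\bibitem{RY} D.~Revuz, M.~Yor, Continuous Martingales and Brownian Motion, 3rd ed., Springer, 1999.
\bibitem{STZ} H.~M.~Soner, N.~Touzi, J.~Zhang, Martingale representation theorem for the $G$-expectation, Stochastic Process.\ Appl.\ 121 (2011), 265--287.
\bibitem{Song} Y.~Song, Some properties on $G$-evaluation and its applications to $G$-martingale decomposition, Sci.\ China Math.\ 54 (2011), 287--300.
\bibitem{XSZ} J.~Xu, H.~Shang, B.~Zhang, A Girsanov type theorem under $G$-framework, Stoch.\ Anal.\ Appl.\ 29 (2011), 386--406.
\end{thebibliography}

\end{document}
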